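\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\eps}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\we}{\wedge}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bxi}{\boldsymbol\xi}
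\newcommand{\bnu}{\boldsymbol\nu}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\Sp}{Sp}

\numberwithin{equation}{section}

\title[Superstring measure and supersymmetry]{Cancellation of the superstring measure implies spacetime supersymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the superstring measure of a type II compactification to $d\ge4$ dimensions, where the internal space is an arbitrary compact unitary superconformal field theory. We prove that if there is no spacetime supersymmetry then, in every genus $g\ge4$ and in every holomorphic gauge, the vacuum integrand summed over spin structures is nonzero. It is not even the total derivative of a loop momentum integral of the same type. Thus, the cancellation of the integrand to all orders without supersymmetry, proposed by Kachru, Kumar and Silverstein, cannot occur in any such model. We also show that a cancellation sector by sector is impossible already in genus $2$. The proof identifies the leading term of the measure in the loop momenta with a fourth order theta function, evaluated at singular points of the theta divisor.
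\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Let $\cS_g$ be the even component of the moduli stack of supercurves of genus $g$, and let $\cS_g^c$ be its complex conjugate. The genus $g$ vacuum amplitude of the type II string in flat ten-dimensional space is meant to be the integral of the {\it superstring measure} $\mu$. This is a section of the Berezinian of $\cS_g\times\cS_g^c$, built from the super Mumford form \cite{Voronov} and the superperiod map. Felder, Kazhdan and Polishchuk developed the geometry of $\mu$ and described its behavior near the boundary in \cite{FKP-per,FKP-sc,FKP-bd}.

The main property expected of $\mu$ is a cancellation: after one integrates over the odd moduli and sums over spin structures, only a total derivative should remain. In genus $1$ this is Jacobi's quartic identity, and in genus $2$ it was found by D'Hoker and Phong \cite{DP-IV}. The physical explanation is spacetime supersymmetry (see \cite{Martinec}, \cite[Sec.\ 8]{Witten}).

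A compactification to $d$ dimensions multiplies $\mu$ by a function determined by the internal superconformal field theory. The vacuum amplitude is then the $g$-loop term of the cosmological constant. The observed cosmological constant is very small although supersymmetry is broken, so one would like to know whether the cancellation can take place {\it without} supersymmetry.

In genus $1$ it can. Kachru, Kumar and Silverstein \cite{KKS} found a nonsupersymmetric orbifold with $d=4$ in which every twisted sector on the torus preserves some supercharge, so that the one-loop integrand is zero. They argued that the cancellation may persist in all genera, and Shiu and Tye \cite{ST} conjectured vanishing to all orders for a related family. Further models were given in \cite{Harvey,SSW}. Many new ones appear in the recent classifications \cite{LMT,FLT}, and \cite{LMT} raises again the possibility of a cancellation at higher loops.

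The known negative results concern particular classes of models. For the model of \cite{KKS}, Iengo and Zhu \cite{IZ} gave evidence against vanishing in genus $2$. Aoki, D'Hoker and Phong \cite{ADP} then showed that some of its chiral genus $2$ blocks survive the sum over spin structures; they did not treat the assembly of left and right blocks. For heterotic toroidal orbifolds there is an obstruction in genus $1$, see \cite{GLMPV}. The goal of this paper is to answer the question for all compactifications with $d\ge4$ at once.

\subsection{Results}

\subsubsection{The vacuum integrand}

We use only a few standard properties of the internal theory: modular invariance, regularity, the form of the sewing expansions, unitarity and uniqueness of the vacuum. They are collected in the definition of a {\it background} (Definition \ref{bg-def}). We do not assume that the theory is an orbifold or that it is rational.

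Since $\cS_g$ is not projected in general \cite{DW}, integration over the odd moduli requires a {\it gauge}, i.e., holomorphic projections over a variety $U$ \'etale over $\cM_g$. We allow different projections for different spin structures, with arbitrary singularities outside $U$. The sum over spin structures is then a top degree form $I_g$ on $U$, the {\it vacuum integrand}. Our main result (Theorem \ref{main-thm}) is the following.

\smallskip
{\it For every nonsupersymmetric background with $d\ge4$, every $g\ge4$ and every gauge, the form $I_g$ is nonzero and has no tame primitive.}
\smallskip

A tame primitive is a Gaussian integral over the loop momenta of a polynomial whose coefficients have no logarithms near the non-separating node boundary, as is the case for $I_g$ itself (see Sec.\ \ref{loop-sec}). Some restriction is needed here, since every top degree form on $U$ is exact. Thus, a cancellation in a single genus $g\ge4$ forces the existence of a massless gravitino.

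\subsubsection{Left and right loop momenta}

Near a non-separating node the superperiods grow logarithmically \cite[Sec.\ 3]{FKP-bd}, while the internal partition function has no logarithms. We use this difference to let the symplectic group act on the left-moving periods alone. It follows that a cancellation in $I_g$ has to hold before the integration over loop momenta, and for independent left and right momenta (Proposition \ref{sep-prop}). The latter kind of cancellation fails even locally on the moduli space (Theorem \ref{local-thm}).

\subsubsection{The obstruction}

Loop momenta define a quadric in the canonical space of the curve. When this quadric contains the curve, the term of highest degree in the momenta depends neither on the gauge nor on total derivatives. We compute this term for the quadrics of rank four attached to singular points $e,f$ of the theta divisor (see Sec.\ \ref{leading-sec}). Up to a nonzero factor it is
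\begin{equation}\label{Z-eq}
Z(C;e,f)=\sum_{\de,\eps}r_{\de\eps}(C)\,\vartheta_\de(e)\,\ov{\vartheta_\eps(f)},\qquad
\vartheta_\de(e):=\theta_\de(2e)\,\theta_\de(0)^3,
\end{equation}
where $r_{\de\eps}$ is the normalized internal partition function for the left and right spin structures $\de$, $\eps$.

We then specialize $e$ and $f$ to two {\it different} vanishing theta-nulls of a hyperelliptic curve, and degenerate the curve to a chain of elliptic curves (see Sec.\ \ref{chain-sec}). The limit of $Z$ is a product of genus $1$ traces. The one-loop integrand, which may vanish, is not among them. Those that do occur can vanish only if there is a gravitino.

The same degeneration gives a result in genus $2$: without supersymmetry, the partition function is never a sum of sectors that cancel separately by Riemann's theta relation (Theorem \ref{sector-thm}). So the mechanism of \cite{KKS,LMT,FLT} stops at one loop, whatever the orbifold group.

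\subsubsection{Scope and relation to earlier work}

Our theorems concern the integrand. They do not exclude that its regularized integral vanishes for some other reason. We also do not decide whether $I_2$ or $I_3$ can vanish without supersymmetry, and we do not prove the cancellation for supersymmetric backgrounds.

Several ingredients have a history. Loop momenta and the second variation of the superperiods go back to \cite{DP89}. The rank of this variation along quadrics was studied in \cite{FKP-per,Shen,DN} in connection with the super Schottky problem. Our quadrics are those of Andreotti and Mayer \cite{AM}, and the condition that a quadric of loop momenta contains the curve is the vacuum case of the scattering equations \cite{GM,ACS}. Placing the odd moduli at a canonical divisor in order to apply Riemann's relation is a device of \cite{LP}, based on the formulas of \cite{VV}. The coefficient used in Lemma \ref{g1-lem} is a type II analog of the ``proto-graviton'' term of heterotic partition functions, pointed out by Dienes \cite{Dienes}.

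\subsection*{Conventions}
We fix $4\le d\le10$ and set $k=10-d$. A tilde marks the complex conjugate of a holomorphic object on a supermanifold. We denote by $\cT_g$ the Teichm\"uller space, by $\om_1,\ldots,\om_g$ the normalized differentials of a marked curve $C$, and by $\tau$ its period matrix. For $\de=[\de',\de'']\in\{0,1\}^{2g}$ we set
$$\theta_\de(z)=\sum_{n\in\Z^g+\de'/2}\exp\bigl(\pi i\,n^t\tau n+2\pi i\,n^t(z+\de''/2)\bigr),\qquad \theta_\de=\theta_\de(0),$$
and $\langle\ka,\de\rangle=\ka'\cdot\de''+\ka''\cdot\de'$. The corresponding spin structure is $L_\de$, and $\Delta$ is the one with $\de=0$. We identify $A\in\Pic^{g-1}(C)$ with the point $e=A-\Delta$ of the Jacobian. Thus, the theta divisor $\Theta$ is given by $\theta_0(e)=0$, and $L_\ka$ corresponds to $e_\ka=(\tau\ka'+\ka'')/2$. The letters $\de,\eps$ always denote {\it even} characteristics.

\section{Superstring measure of a compactification}

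\subsection{The flat measure and gauges}

We follow \cite[Sec.\ 2.1]{FKP-bd}. Let $\Ber_1$ be the Berezinian of the derived push-forward of the relative dualizing sheaf of the universal supercurve. The Mumford form $\Psi$ is a nowhere vanishing section of $\om_{\cS_g}\ot\Ber_1^{-5}$. Away from the theta-null divisor, a symplectic basis $(A_I,B_I)$ in homology determines a trivialization $s$ of $\Ber_1$ and the superperiod matrix $\Om$. Set
$$\psi=\Psi\cdot s^5,\qquad Y=-i(\Om-\wt\Om).$$
Up to a constant, $\mu=\psi\wt\psi\det(Y)^{-5}$. It is defined near the {\it quasidiagonal}, the locus of pairs of spin structures on the same curve.

Let $U$ be a smooth connected variety with an \'etale map to $\cM_g$, over which all even spin structures are defined and have no sections. Let $U'$ be its universal covering, with a fixed lift $U'\to\cT_g$. Each $L_\de$ determines a thickening $U_\de$ of $U$, \'etale over $\cS_g$.

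A {\it gauge} consists of two collections of holomorphic projections $\pr_\de:U_\de\to U$ and $\pr'_\eps:U_\eps\to U$. Gauges exist whenever $U$ is affine. For a section $\nu$ of the Berezinian near the quasidiagonal, we denote by $\pr_*\nu$ the restriction to the diagonal of
$$\sum_{\de,\eps}(\pr_\de\times\wt{\pr'_\eps})_*\nu .$$
This is a real analytic form of top degree. We use the same terms for an open subset of $\cT_g$ on which no $\theta_\de$ vanishes.

\subsection{Cusps}

Consider the normalization of $\ov M_g$ in the function field of $U$, and a general point of a divisor in it lying over the non-separating node divisor. Choose a polydisc around this point with coordinates $(t,u)$, where $t=0$ is the divisor. We allow the polydisc to be shrunk. A {\it cusp} is a connected component $V\subset U'$ of the preimage of $\{t\ne0\}$.

Going around $t=0$ gives an automorphism $T$ of $V$ and of its thickenings $V_\de$. We call a symplectic basis {\it adapted} to $V$ if $A_1$ is the vanishing cycle. In such a basis the Picard--Lefschetz formula gives
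\begin{equation}\label{monodromy-eq}
T^*\tau=\tau+nE,\qquad T^*\Om=\Om+nE,\qquad T^*\psi=\psi,
\end{equation}
where $E$ is the matrix unit $E_{11}$ and $n$ is a nonzero integer (cf.\ \cite[Sec.\ 3.4]{FKP-bd}).

\begin{definition}
A holomorphic function or form on $V\times V^c$, or on $V_\de\times V_\eps^c$, is {\it log-free} if it is the sum of a normally convergent series of eigenvectors of $(T\times\operatorname{id})^*$ with eigenvalues of absolute value $1$. We use the same word for its restriction to the diagonal or to a neighborhood of the diagonal.
\end{definition}

The typical example is a convergent series $\sum_j f_j(u,\ov u)\,t^{h_j}\ov t^{\,h'_j}$ with real exponents. Sums, products and differentials of log-free forms are log-free.

\subsection{Backgrounds}

The internal theory is an $N=(1,1)$ superconformal field theory with left and right central charges $3k/2$. It enters the measure through the ratio $r$ of its partition function to that of $k$ free superfields at zero loop momentum. For a torus, $r$ is the Siegel--Narain theta series of $(\Om,\wt\Om)$. We list all the properties that we need.

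\begin{definition}\label{bg-def}
A {\it background} consists of the following data.
\begin{itemize}
\item For each $g\ge2$ and each symplectic basis, an even holomorphic function $r$ near the quasidiagonal, away from the theta-null divisors. We denote its values at the points of the quasidiagonal by $r_{\de\eps}(C)$, $C\in\cT_g$, and set $z_{\de\eps}=\theta_\de^4\,\ov{\theta}_\eps^{\,4}\,r_{\de\eps}$.
\item State spaces $\cH^{ab}$, where $a,b\in\{0,1\}$, with $0$ for Neveu--Schwarz and $1$ for Ramond. Each is a direct sum of finite-dimensional weight spaces $\cH^{ab}_{h,h'}$. The weight spaces carry an involution $(-1)^F$ if $a=0$ and an involution $(-1)^{\wt F}$ if $b=0$, and these commute.
\end{itemize}
In genus $1$, with $q=e^{2\pi i\tau}$, we set
\begin{equation}\label{g1-eq}
z_{\de\eps}(\tau)=c_{\de\eps}\,(\theta_\de\ov\theta_\eps)^{\frac{d-2}2}\prod_{n\ge1}|1-q^n|^{3k}
\sum_{h,h'}\tr\bigl((-1)^{\de''F+\eps''\wt F},\cH^{\de'\eps'}_{h,h'}\bigr)\,q^h\ov q^{\,h'}.
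\end{equation}
The series is assumed to converge absolutely, and the $c_{\de\eps}$ are constants, equal to $1$ if $\de'=\eps'=0$. We require the following.
\begin{itemize}
\item[(B1)] The function $r\det(Y)^{k/2}$ does not depend on the symplectic basis.
\item[(B2)] The functions $\theta_\de^3\,\ov\theta_\eps^{\,3}\,r_{\de\eps}$ extend to real analytic functions on $\cT_g$.
\item[(B3)] At each cusp, $r$ is log-free in an adapted basis.
\item[(B4)] Let $C$ degenerate to a chain of elliptic curves with periods $\tau_1,\ldots,\tau_g$, the symplectic basis being a union of bases of the components. Then $z_{\de\eps}(C)$ tends to $c_g\prod_i z_{\de_i\eps_i}(\tau_i)$ if all the components $\de_i,\eps_i$ are even, and to $0$ otherwise. Here $c_g\neq 0$ is a constant.
\item[(B5)] All the weights satisfy $h\ge ak/16$ and $h'\ge bk/16$. The space $\cH^{00}_{0,0}$ is one-dimensional, and both involutions act trivially on it.
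\end{itemize}
The background is {\it supersymmetric} if $\cH^{10}_{k/16,0}\ne0$ or $\cH^{01}_{0,k/16}\ne0$.
\end{definition}

The {\it vacuum integrand} of a background in a given gauge is
$$I_g=\pr_*\bigl(\psi\wt\psi\,r\det(Y)^{-d/2}\bigr).$$
By (B1), it is a well defined form on $U$.

\begin{remark}
Let us recall where these conditions come from. Condition (B1) is modular invariance. The chiral partition function of a free superfield vanishes like $\theta_\de^{1/2}$, which is holomorphic on $\cT_g$. As $k\le6$, (B2) follows from the regularity of the internal partition function. Condition (B3) is the sewing expansion for a theory with discrete real spectrum. Condition (B4) says that the vacuum dominates in a separating degeneration; the terms with odd components are killed by the factor $(\theta_\de\ov\theta_\eps)^{(d-2)/2}$. Condition (B5) consists of the unitarity bounds and the uniqueness of the vacuum. Any choice of signs in the sum over spin structures is absorbed in $r$.

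A vector in $\cH^{10}_{k/16,0}$ is a holomorphic Ramond ground state. Such states are the internal parts of the spacetime supercharges and of the massless gravitini (see \cite{BDFM}).
\end{remark}

\subsection{Loop forms}\label{loop-sec}

Let $M$ be the space of real $g\times d$ matrices (the loop momenta), and set $G_\tau(p)=\exp(\pi i\tr(p^t\tau p))$ for $p\in M$. The metaplectic group $\Mp=\Mp(2g,\R)$ acts on $L^2(M)$ by the Weil representation $\rho$, which commutes with $O(d)$. For a polynomial $P$ one has
\begin{equation}\label{Weil-eq}
\rho(\ga)(P\,G_\tau)=j(\ga,\tau)^{-d/2}\,P_{\ga,\tau}\,G_{\ga\tau}.
\end{equation}
Here $j$ is the usual determinantal factor of automorphy, and $P_{\ga,\tau}$ is a polynomial whose coefficients are polynomials in $\tau$ and $j^{-1}$. If $P=1$ then $P_{\ga,\tau}=1$. We denote by $\Pi$ the orthogonal projection onto $L^2(M)^{O(d)}$.

A {\it loop form} on $U'$, or on an open subset of $\cT_g$, is an expression
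$$\bxi=\xi(p,\wt p)\,e^\Phi,\qquad \Phi=\pi i\tr(p^t\tau p)-\pi i\tr(\wt p^{\,t}\,\ov\tau\,\wt p),$$
where $\xi$ is a polynomial on $M\times M$ whose coefficients are real analytic differential forms. We view $\bxi$ as the kernel of a finite rank operator on $L^2(M)$, so that
$$\Tr\bxi=\int_M\bxi(p,p)\,dp.$$
Under a change of the symplectic basis by $\ga$, we replace $\bxi$ with $\rho(\ga)\bxi\rho(\ga)^{-1}$. By \eqref{Weil-eq}, this is a loop form for the new basis, and it has the same trace. The differential along the moduli space, $d\bxi=(d\xi+d\Phi\we\xi)e^\Phi$, commutes with $\Tr$, with $\Pi$ and with changes of basis.

\begin{definition}
A loop form on $U'$ is {\it tame} if at each cusp, in an adapted basis, the coefficients of $\xi$ are log-free. A {\it tame primitive} is a primitive of the form $\Tr\bxi$ with $\bxi$ tame.
\end{definition}

By \eqref{monodromy-eq} and \eqref{Weil-eq}, this condition does not depend on the choice of the adapted basis and is preserved by $d$. The loop form of a background is
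\begin{equation}\label{bmu-eq}
\bmu=\pr_*\bigl(\psi\wt\psi\,r\,G_\Om(p)\,G_{-\wt\Om}(\wt p)\bigr).
\end{equation}
Let us write $\Om=\pr_\de^*\tau+n_\de$ on $U_\de$, and similarly $\wt\Om=\ov\tau+\wt n_\eps$ using $\pr'_\eps$. Then $\bmu=Ne^\Phi$, where
\begin{equation}\label{N-eq}
N=\pr_*\Bigl(\psi\wt\psi\,r\exp\bigl(\pi i\tr(p^tn_\de\,p)-\pi i\tr(\wt p^{\,t}\,\wt n_\eps\,\wt p)\bigr)\Bigr).
\end{equation}
The entries of $n_\de$ have order at least $2$ in the $2g-2$ odd coordinates. Hence, $N$ is a polynomial of degree at most $2g-2$ in each of $p$ and $\wt p$.

\begin{lemma}\label{bmu-lem}
The loop form $\bmu$ is tame. One has $\Tr\bmu=I_g$ and $\Pi\bmu\Pi=\bmu$.
\end{lemma}

\begin{proof}
The first identity is the Gaussian integral, and the second is clear. Formula \eqref{Weil-eq} is holomorphic in $\tau$, so it holds for $\Om$. Therefore, conjugation by $\rho(\ga)$ takes the kernel $\det(Y)^{d/2}G_\Om(p)G_{-\wt\Om}(\wt p)$, which has trace $1$, to the same kernel for $\ga\Om$ and $\ga\wt\Om$. Together with (B1), this shows that \eqref{bmu-eq} holds in every basis. In an adapted basis $\psi$, $n_\de$ and $\pr_\de$ are $T$-invariant by \eqref{monodromy-eq}. So tameness follows from \eqref{N-eq} and (B3).
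\end{proof}

\section{Monodromy near the non-separating node boundary}

In this section we show that the $O(d)\times O(d)$-invariant part of a tame loop form is determined by its trace. We use the following theorem of Kashiwara and Vergne \cite{KV}: the representation of $\Mp$ on $L^2(M)^{O(d)}$ is irreducible and does not occur in the orthogonal complement. By the double commutant theorem, every bounded operator of the form $\Pi X\Pi$ then lies in the weak closure of the span of $\rho(\Mp)$.

\begin{prop}\label{sep-prop}
Let $\bxi$ be a tame loop form such that $\Tr\bxi=0$. Then $\Pi\bxi\Pi=0$.
\end{prop}

\begin{proof}
Let $G\subset\Mp$ be the set of $\ga$ such that the real analytic form $f_\ga=\Tr(\rho(\ga)\bxi)$ vanishes on $U'$. By assumption, $1\in G$. It is enough to prove that $G=\Mp$, since then $\Tr(\Pi X\Pi\,\bxi)=0$ for all bounded $X$.

For a cusp $V$ with the vanishing cycle $a$, let $u_a(z)$, $z\in\R$, be the one-parameter subgroup of $\Mp$ lifting the transvections along $a$.

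\medskip
\noindent
{\bf Claim}. If $\ga\in G$ then $\ga u_a(z)\in G$ for all $z\in\R$.
\medskip

A change of basis conjugates $\bxi$, $G$ and $u_a$ simultaneously, so we can assume that the basis is adapted to $V$. Then $\rho(u_a(z))$ takes $PG_\tau$ to $PG_{\tau+zE}$. Let $\xi_1,\xi_2,\ldots$ be the finitely many coefficients of $\xi$. Using the frame given by $dt/t$, $du$ and their conjugates, we can treat them as functions. By \eqref{Weil-eq} and Gaussian integration,
$$f_{\ga u_a(z)}=D(\tau+zE,\ov\tau)\cdot\sum_j\xi_j\,R_j(\tau+zE,\ov\tau).$$
Here the $R_j$ are polynomials, and $D(\tau,\ov\tau)$ is a product of powers of $j(\ga,\tau)$ and $\det(\ga\tau-\ov\tau)$, so it is nowhere zero.

Since $f_\ga=0$, the function $\sum_j\xi_jR_j(\tau,\wt\tau)$ vanishes on the diagonal of $V\times V^c$, and hence on all of $V\times V^c$. Fix $x\in V$ and evaluate at the points $x_m=(T^mx,x)$, $m\in\Z$. Write $R_j(\tau(x)+zE,\ov{\tau(x)})=\sum_lR_{jl}z^l$. By \eqref{monodromy-eq}, we get
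$$\sum_l(mn)^l\,b_l(m)=0,\qquad\text{where}\quad b_l(m)=\sum_jR_{jl}\,\xi_j(x_m).$$
Since $\xi_j$ is log-free, each $b_l$ is an absolutely convergent sum of unitary characters of $\Z$, so it is bounded and almost periodic. If $l$ is the largest index with $b_l\neq0$, then dividing by $m^l$ shows that $b_l(m)\to0$ as $m\to\infty$. This is impossible for a nonzero almost periodic sequence. Hence, all $b_l$ vanish. Taking $m=0$, we get $f_{\ga u_a(z)}=0$ on $V$, and so on $U'$ by analyticity. This proves the claim.

It follows that $G$ contains the connected Lie subgroup $H$ generated by all the $u_a$. The deck transformations of $U'$ permute the cusps, so the Lie algebra of $H$ is stable under the image of $\pi_1(U)$ in $\Sp(2g,\Z)$. This image has finite index, because $U\to\cM_g$ is a dominant \'etale map of finite type. Hence, it is Zariski dense, and the Lie algebra of $H$ is a nonzero ideal in $\mathfrak{sp}(2g,\R)$. Thus, $H=\Mp$.
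\end{proof}

\section{The leading term in the loop momenta}\label{leading-sec}

In this section $g\ge4$, and $C$ is a marked curve on which no $\theta_\de$ vanishes. We identify the odd cotangent space of $\cS_g$ at $(C,L_\de)$ with $H^0(\om_C\ot L_\de)$. Then the value of $\psi$ at this point is a linear map
$$\psi_\de:\det H^0(\om_C\ot L_\de)\to\om_{\cM_g}|_C.$$
We denote by $S_\de(x,y)\sim(x-y)^{-1}$ the Szeg\H o kernel of $L_\de$.

Let $z_1+\ldots+z_{2g-2}$ be a reduced canonical divisor. At each $z_a$ we choose a local coordinate and a square root of its differential in $L_\de$. Since $H^*(C,L_\de)=0$, there is a unique basis $(\eta_a)$ of $H^0(\om_C\ot L_\de)$ with $\eta_a(z_b)=1$ for $a=b$ and $\eta_a(z_b)=0$ for $a\ne b$.

\subsection{Second variation of the superperiods}

For a symmetric matrix $Q$ we set $Q(x,y)=\sum Q_{IJ}\om_I(x)\om_J(y)$. By Rauch's formula, the differential of $\tr(Q\tau)$ at $C$ is a nonzero constant times the quadratic differential $Q(x,x)$. The next lemma is a form of the formula of D'Hoker and Phong \cite{DP89} (see also \cite[Thm.\ 6.5]{CV}). We include a short proof.

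\begin{lemma}\label{hess-lem}
Assume that $Q(x,x)=0$. Then, on the fiber of $\pr_\de$ over $C$, the quadratic term of $\tr(Qn_\de)$ is a nonzero universal constant times
$$\sum_{a\ne b}Q(z_a,z_b)\,S_\de(z_a,z_b)\,\eta_a\eta_b.$$
\end{lemma}

\begin{proof}
On this fiber $\tr(Qn_\de)$ differs from $\tr(Q\Om)$ by a constant. The even function $\tr(Q\Om)$ has zero differential at $(C,L_\de)$. So its quadratic term in the odd directions can be computed from any family over $\C^{0|2g-2}$ that induces an isomorphism onto the odd tangent space.

We take the split supercurve and reglue a disc with coordinates $(z',\nu')$ at each $z_a$ by the superconformal map
$$z=z'+\nu'\eta_a/z',\qquad \nu=\nu'+\eta_a/z'.$$
Up to a universal constant, the Kodaira--Spencer class of $\partial/\partial\eta_a$ is Serre dual to evaluation at $z_a$. This agrees with our notation for $\eta_a$.

A normalized differential is the derivative of a multivalued even function $f_0(z)+\nu f_1(z)$. This function is regular in the new disc if and only if $f_1+\eta_af_0'/z$ and $f_0+\eta_af_1/z$ are regular. Starting with $df_0=\om_J+O(\eta^2)$, the first condition gives
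$$f_1=-\sum_b\eta_b\,\om_J(z_b)\,S_\de(\,\cdot\,,z_b)+O(\eta^3).$$
By the second condition, modulo $O(\eta^4)$ the function $f_0$ has a simple pole at $z_a$ with the residue $\sum_{b\ne a}\eta_a\eta_b\,S_\de(z_a,z_b)\om_J(z_b)$. The bilinear relations now give
$$\Om_{IJ}=\tau_{IJ}-2\pi i\sum_{a\ne b}\eta_a\eta_b\,\om_I(z_a)S_\de(z_a,z_b)\om_J(z_b)+O(\eta^4).\qedhere$$
\end{proof}

\subsection{The Mumford form at a canonical divisor}

Let us split the points $z_a$ into two groups, $x_1,\ldots,x_{g-1}$ and $y_1,\ldots,y_{g-1}$, and set
$$\sigma_\de=\psi_\de(\eta_1\we\ldots\we\eta_{2g-2})\cdot\det\bigl(S_\de(x_i,y_j)\bigr).$$
This does not depend on the signs of the chosen square roots. A change of the local coordinates or of the symplectic basis multiplies all the $\sigma_\de$ by a common factor.

\begin{prop}\label{sigma-prop}
Let $e=\sum x_i-\Delta$. Then $\sigma_\de=c\cdot\vartheta_\de(e)$, where $c\ne0$ does not depend on $\de$.
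\end{prop}

\begin{proof}
{\bf Step 1}. We first prove the formula up to invertible functions on $\cT_g$. Let $(\zeta_a)$ be a local holomorphic frame of the bundle $H^0(\om_C\ot L_\de)$ on $\cT_g$. Over the reduced space, $\Ber_1$ is the product of the determinant of the Hodge bundle and $(\det R\Gamma(L_\de))^{-1}$. The section $s$ is the product of $\om_1\we\ldots\we\om_g$ and the canonical section of the second factor, which has the same divisor as $\theta_\de$. Since $\Psi$ vanishes nowhere, we get
$$\psi_\de(\zeta_1\we\ldots\we\zeta_{2g-2})=u_\de\,\theta_\de^5,$$
where $u_\de$ is a holomorphic volume form with no zeros, even along the theta-null divisor.

Next, we let the $z_a$ be arbitrary points of the universal covering of $C$, and view sections of $L_\de$ as half-differentials on this covering. We fix a lift of $\Delta$, so that $w=(\sum x_i-\Delta)+(\sum y_j-\Delta)$ is a vector in $\C^g$. The divisor of $\det(\zeta_a(z_b))/\theta_\de(w)$ is the sum of the diagonals (see \cite[Ch.\ II]{Fay}). The ratio of two such expressions, for two characteristics, has no zeros or poles and has multipliers $\pm1$. So it does not depend on the $z_a$. Thus,
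$$\det(\zeta_a(z_b))=v_\de\,\theta_\de(w)\,H(z_1,\ldots,z_{2g-2}),$$
where $v_\de$ is an invertible holomorphic function of the moduli, while $H$ is independent of $\de$ and is nonzero off the diagonals.

For our canonical divisor $w$ is a lattice vector. Changing the lift of $y_1$, we can make $w=0$, so that $\sum x_i-\sum y_j=2e$. By Fay's identity \cite[Cor.\ 2.19]{Fay}, $\det(S_\de(x_i,y_j))$ is equal to $\theta_\de(2e)/\theta_\de$ times a nonzero ratio of products of prime forms, which is independent of $\de$. Hence,
\begin{equation}\label{sigma-eq}
\sigma_\de=c'\cdot\frac{u_\de}{v_\de}\cdot\vartheta_\de(e),
\end{equation}
with $c'\ne0$ independent of $\de$. It remains to prove that the holomorphic functions $m_{\de\eps}=u_\de v_\eps/(u_\eps v_\de)$ on $\cT_g$ are equal to $1$.

\medskip
\noindent
{\bf Step 2}. We claim that the meromorphic function $\vartheta_\de/\theta_0(\cdot)^4$ on $\Pic^{g-1}(C)$ depends only on $(C,L_\de)$ and not on the marking. Indeed, the functions $\theta_\de(2e)$ are linearly independent sections of $\mathcal O(4\Theta)$. The divisor of $\theta_\de(2e)$ is the pull-back of $\Theta$ under $A\mapsto A^2\ot L_\de^{-1}$, so the line spanned by this section is intrinsic. Riemann's relation \cite[Vol.\ I, Ch.\ II, \S6]{Mum} gives
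$$2^g\,\theta_0(e)^4=\sum_\de\vartheta_\de(e).$$
Thus, $2^{-g}\vartheta_\de$ is the component along this line of the canonical section of $\mathcal O(4\Theta)$, which proves the claim.

\medskip
\noindent
{\bf Step 3}. A general point $e\in\Theta$ comes from a reduced canonical divisor as above. All the $\vartheta_\de$ are nonzero at such a point, since they are nonzero at an odd half-period. By \eqref{sigma-eq} and Step 2, the value of $m_{\de\eps}$ at a general curve depends only on $(C,L_\de,L_\eps)$. So the $m_{\de\eps}$ with $\de\ne\eps$ define a holomorphic function on the moduli space of curves with an ordered pair of distinct even spin structures.

This finite covering of $\cM_g$ is connected, because $\Sp(2g,\Z/2)$ is doubly transitive on even characteristics. Holomorphic functions on it are constant, because the boundary of the Satake compactification has codimension at least $2$ for $g\ge3$. Thus, all the $m_{\de\eps}$ with $\de\neq\eps$ are equal to one constant $m\ne0$. Comparing three distinct characteristics gives $m^2=m$, so $m=1$.
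\end{proof}

\subsection{Quadrics of rank four}

We call $A\in\Pic^{g-1}(C)$, and the point $e=A-\Delta$, {\it good} if $h^0(A)=2$, both $A$ and $A'=\om_C\ot A^{-1}$ are base point free, and $A\not\simeq A'$. For a good $A$ we choose bases $s_1,s_2$ of $H^0(A)$ and $t_1,t_2$ of $H^0(A')$ such that $s_1t_1$ has simple zeros. We define a complex $g\times d$ matrix $p_A$ by requiring that the differentials $P^\alpha=\sum_I(p_A)_{I\alpha}\om_I$ satisfy
\begin{align*}
P^1+iP^2&=\sqrt2\,s_1t_1, & P^1-iP^2&=\sqrt2\,s_2t_2,\\
P^3+iP^4&=\sqrt2\,s_1t_2, & P^3-iP^4&=-\sqrt2\,s_2t_1,
\end{align*}
and $P^\alpha=0$ for $\alpha>4$. This is where we need $d\ge4$. For $Q=p_Ap_A^t$ we get
\begin{equation}\label{Q-eq}
Q(x,y)=\bigl(s_1(x)s_2(y)-s_2(x)s_1(y)\bigr)\bigl(t_1(x)t_2(y)-t_2(x)t_1(y)\bigr).
\end{equation}

\begin{lemma}\label{quadric-lem}
Let $A$ be good and $e=A-\Delta$.

\noindent
(i) The map $M\ot\C\to H^0(\om_C^2)$, $p\mapsto\sum_\alpha(P^\alpha)^2$, vanishes at $p_A$ and is a submersion there.

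\noindent
(ii) At the point $C$ one has
$$(\pr_\de)_*\bigl(\psi\cdot\tr(p_A^tn_\de\,p_A)^{g-1}\bigr)=c\cdot\vartheta_\de(e),$$
where $c\ne0$ does not depend on $\de$.
\end{lemma}

\begin{proof}
(i) The vanishing is clear from \eqref{Q-eq}. The image of the differential is spanned by the products $s_it_j\om_I$. We apply the base point free pencil trick twice. The map $H^0(A)\ot H^0(\om_C)\to H^0(A\ot\om_C)$ has the kernel $H^0(A')$. So its rank is $2g-2$, and it is surjective. The map $H^0(A')\ot H^0(A\ot\om_C)\to H^0(\om_C^2)$ has the kernel $H^0(A^2)$, which has dimension $g-1$ since $A^2\not\simeq\om_C$. So its rank is $3g-3$, and it is surjective too.

\noindent
(ii) Let the $x_i$ be the zeros of $s_1$, and let the $y_j$ be the zeros of $t_1$. The function $\tr(Qn_\de)^{g-1}$ has the top order in the odd coordinates. Hence, by Lemma \ref{hess-lem}, the left-hand side is a nonzero constant times $\psi_\de(\eta_1\we\ldots\we\eta_{2g-2})$ times the Pfaffian of the skew matrix $(Q(z_a,z_b)S_\de(z_a,z_b))$. By \eqref{Q-eq},
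$$Q(x_i,x_j)=Q(y_i,y_j)=0,\qquad Q(x_i,y_j)=-(s_2t_1)(x_i)\cdot(s_1t_2)(y_j).$$
So this Pfaffian is
$$\pm\prod_i(s_2t_1)(x_i)\cdot\prod_j(s_1t_2)(y_j)\cdot\det\bigl(S_\de(x_i,y_j)\bigr),$$
with a sign depending only on $g$. The two products are nonzero, since the pencils have no base points and the points $z_a$ are distinct. It remains to apply Proposition \ref{sigma-prop}.
\end{proof}

\subsection{The obstruction}

\begin{prop}\label{obstr-prop}
Suppose that a gauge is given over an open subset $B_0\subset\cT_g$, and that $\bmu=d\bxi$ for a loop form $\bxi$ on $B_0$. Then $Z(C;e,f)=0$ for all $C\in B_0$ and all good $e$ and $f$.
\end{prop}

\begin{proof}
Let $A_1$, $A_2$ be the line bundles corresponding to $e$, $f$. Consider the point $o=(C,\,p=p_{A_1},\,\wt p=\ov{p_{A_2}})$. Let $R$ be the ring of formal power series at $o$ in the holomorphic and antiholomorphic coordinates on $\cT_g$ and in the complex variables $p$, $\wt p$.

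By Rauch's formula and Lemma \ref{quadric-lem}(i), the $6g-6$ components of $d\Phi$ vanish at $o$ and have linearly independent differentials. So they form a regular sequence in $R$. Therefore, the Koszul complex, formed by the differential forms along $\cT_g$ with coefficients in $R$ and the operator $d\Phi\we$, is exact below the top degree.

Rescaling $p$ and $\wt p$ by a variable $\Lambda$, we get an identity
$$\sum_{j\le4g-4}\Lambda^jN_j=(d+\Lambda^2d\Phi\we)\sum_{j\le l}\Lambda^j\xi_j,$$
where $N_j$ is the homogeneous component of $N$ of degree $j$, and the $\xi_j$ have coefficients in $R$. If $l>4g-6$ then $d\Phi\we\xi_l=0$, so $\xi_l=d\Phi\we\chi$ for some $\chi$. Subtracting $(d+\Lambda^2d\Phi\we)(\Lambda^{l-2}\chi)$ from $\sum\Lambda^j\xi_j$ preserves the identity and lowers $l$. Thus, we can assume that $l=4g-6$. Then $N_{4g-4}=d\Phi\we\xi_{4g-6}$, so $N_{4g-4}$ vanishes at $o$.

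On the other hand, in \eqref{N-eq} the term of degree $4g-4$ comes from the product $\tr(p^tn_\de p)^{g-1}\tr(\wt p^{\,t}\wt n_\eps\wt p)^{g-1}$. This product has the top order in all the odd coordinates, so only the values $r_{\de\eps}(C)$ of $r$ contribute. By Lemma \ref{quadric-lem}(ii) and its complex conjugate, $N_{4g-4}(o)$ is a nonzero multiple of $Z(C;e,f)$.
\end{proof}

\section{The obstruction near a chain of elliptic curves}\label{chain-sec}

By (B2), formula \eqref{Z-eq} defines $Z$ for all $C\in\cT_g$. Its vanishing depends only on the images of $e$ and $f$ in the Jacobian. Since
$$\theta_\de(2e_\ka)=(-1)^{\langle\ka,\de\rangle}\exp\bigl(-\pi i\,(\ka')^t\tau\ka'\bigr)\,\theta_\de,$$
the value $Z(C;e_\ka,e_\la)$ at a pair of half-periods is a nonzero multiple of
\begin{equation}\label{half-period-eq}
Z_{\ka\la}(C):=\sum_{\de,\eps}(-1)^{\langle\ka,\de\rangle+\langle\la,\eps\rangle}\,z_{\de\eps}(C).
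\end{equation}
We use this notation for $g=1$ as well.

\subsection{From general curves to special ones}

Let $W^1_{g-1}(C)$ be the locus of $A\in\Pic^{g-1}(C)$ with $h^0(A)\ge2$, i.e., the singular locus of $\Theta$.

\begin{prop}\label{spec-prop}
Let $g\ge4$. Suppose that $Z(C;e,f)=0$ for all $C$ in a nonempty open subset $B_0\subset\cT_g$ and all good $e,f$. Then $Z(C;e,f)=0$ for all $C\in\cT_g$ and all $e,f\in W^1_{g-1}(C)$.
\end{prop}

\begin{proof}
By (B2), $\cT_g$ is covered by balls $B$ such that $Z$ extends holomorphically to $(B\times\C^g)\times(B\times\C^g)^c$. Since $\cT_g$ is connected, it is enough to prove the assertion over such a ball $B$ that meets $B_0$.

Let $W$ be an irreducible component of the relative locus $W^1_{g-1}$ over $B$. This is a determinantal locus of expected codimension $4$ in the relative Picard variety, so $\dim W\ge4g-7$. We claim that $W$ surjects onto $B$. By Martens' theorem \cite[Ch.\ IV, \S5]{ACGH}, its fibers have dimension at most $g-4$ over nonhyperelliptic curves, and at most $g-3$ over hyperelliptic ones. The image of $W$ is an analytic subset, by properness. If it were a proper subset, we would get
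$$\dim W\le\max\bigl((3g-4)+(g-4),\ (2g-1)+(g-3)\bigr)=4g-8,$$
which is a contradiction.

Next, the points of $W$ that are not good form an analytic subset. For a general curve no even theta constant vanishes, so these points lie in $W^2_{g-1}$, in $W^1_{g-2}+C$, or in the image of the latter under $A\mapsto A'$. By the Brill--Noether theorem \cite[Ch.\ V]{ACGH}, each of these loci is empty or has dimension at most $g-5$, while the fibers of $W$ have dimension at least $g-4$. So the good points are dense in $W$. Hence, so is the open set $W^\circ$ of good smooth points at which $W\to B$ is a submersion, and the image of $W^\circ$ in $B$ is open and dense.

Now let $W_1$ and $W_2$ be two components. Choose points of $W_1^\circ$ and $W_2^\circ$ over the same curve in $B_0$, and local coordinates $(m,a_1)$ and $(m',a_2)$ near them, where $m$ and $m'$ come from the same coordinates on $B$. Then $Z$ is a holomorphic function of $(m,a_1,\ov{m'},\ov{a_2})$ that vanishes for $m=m'$. So it vanishes identically near this point. Since $W_1\times W_2^c$ is irreducible, $Z$ vanishes on all of it.
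\end{proof}

\subsection{Genus $1$}

This is the only place where the absence of supersymmetry is used. We write the genus $1$ characteristics as $00$, $01$, $10$, $11$. The one-loop integrand is proportional to $Z_{11,11}$, and we make no assumption about it.

\begin{lemma}\label{g1-lem}
(i) For $\ka,\la\in\{00,01\}$, the function $Z_{\ka\la}(\tau)$ is not identically zero.

\noindent
(ii) If the background is not supersymmetric then $Z_{11,00}(\tau)$ and $Z_{00,11}(\tau)$ are not identically zero.
\end{lemma}

\begin{proof}
These functions are absolutely convergent series in the monomials $q^h\ov q^{\,h'}$, so it is enough to find one nonzero coefficient. We have
$$\theta_{00}^{\frac{d-2}2}=1+(d-2)q^{1/2}+O(q),\qquad \theta_{01}^{\frac{d-2}2}=1-(d-2)q^{1/2}+O(q),$$
while $\theta_{10}^{(d-2)/2}$ starts with $q^{(d-2)/16}$. By (B5), all exponents in \eqref{g1-eq} are nonnegative. For $\de=10$ the exponent of $q$ is at least $(d-2)/16+k/16=1/2$, and similarly for $\eps=10$ and $\ov q$.

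\noindent
(i) Only the vacuum contributes to the constant term. It contributes $1$ for each of the four pairs $\de,\eps\in\{00,01\}$, so the constant term is $4$.

\noindent
(ii) Consider the coefficient of $q^{1/2}\ov q^{\,0}$ in
$$Z_{11,00}=\sum_\eps\,(z_{00,\eps}-z_{01,\eps}-z_{10,\eps}).$$
Only $\eps=00$ and $\eps=01$ contribute. The terms $z_{10,\eps}$ can contribute only through the space $\cH^{10}_{k/16,0}$, which is zero by assumption. The other terms give
$$4(d-2)+\tr\Bigl(\bigl(1-(-1)^F\bigr)\bigl(1+(-1)^{\wt F}\bigr),\ \cH^{00}_{1/2,0}\Bigr).$$
The operator under the trace is four times a projection, so this number is positive. The case of $Z_{00,11}$ is symmetric.
\end{proof}

\subsection{Two theta-nulls on a hyperelliptic curve}

Suppose that smooth curves $C$ degenerate to a chain of elliptic curves $E_1,\ldots,E_g$. Then $H_1(C,\Z)=\bigoplus H_1(E_i,\Z)$. A spin structure $L$ defines a quadratic form $\mathbf q(\alpha)=h^0(L\ot\alpha)+h^0(L)$ on $H_1(C,\Z/2)$. We say that $L$ is {\it odd on} $E_i$ if $\mathbf q=1$ on both vectors of a basis of $H_1(E_i,\Z/2)$. Equivalently, the $i$th component of its characteristic is $11$.

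\begin{lemma}\label{chain-lem}
Assume that the background is not supersymmetric, that $g\ge2$, and that the $E_i$ are general. Let $L$ and $L'$ be spin structures on $C$, of any parity, that are not both odd on any $E_i$. Then there is a symplectic basis in which their characteristics $\ka$, $\la$ satisfy $Z_{\ka\la}(C)\ne0$ for $C$ close to the chain.
\end{lemma}

\begin{proof}
The group $\operatorname{SL}_2(\Z)$ acts on the three even genus $1$ characteristics as the full symmetric group. So we can choose a basis of each $H_1(E_i,\Z)$ such that $(\ka_i,\la_i)$ is one of the pairs in Lemma \ref{g1-lem}. By (B4) and \eqref{half-period-eq},
$$Z_{\ka\la}(C)\to c_g\prod_iZ_{\ka_i\la_i}(\tau_i).$$
Each factor is a nonzero real analytic function, so the limit is nonzero for general $\tau_i$.
\end{proof}

\begin{prop}\label{hyp-prop}
Assume that the background is not supersymmetric and that $g\ge4$. Then there exist a marked hyperelliptic curve $C$ and $e,f\in W^1_{g-1}(C)$ with $Z(C;e,f)\ne0$.
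\end{prop}

\begin{proof}
Let $w_1,\ldots,w_{2g+2}$ be the branch points. We recall some facts from \cite[Vol.\ II, Ch.\ IIIa]{Mum}. The points of order $2$ correspond to even subsets $P\subset\{1,\ldots,2g+2\}$, and the spin structures correspond to subsets $J$ with $|J|\equiv g+1\bmod2$, in both cases up to taking complements. The tensor product corresponds to the symmetric difference. For $|J|\le g+1$ one has $h^0=(g+1-|J|)/2$. Hence, the quadratic form of $J$ is
$$\mathbf q_J(P)=|P|/2+|P\cap J|\bmod2.$$

Let the pointed line degenerate to a chain of $g$ lines, with $w_{2i}$ and $w_{2i+1}$ on the $i$th line, $w_1$ on the first line and $w_{2g+2}$ on the last one. Then $C$ degenerates to a chain of elliptic curves whose moduli can be chosen freely. The space $H_1(E_i,\Z/2)$ has the basis $\{2i,2i+1\}$, $\{1,\ldots,2i\}$. Thus, $J$ is odd on $E_i$ if and only if
$$|J\cap\{2i,2i+1\}|\ \text{ is even}\qquad\text{and}\qquad i+|J\cap\{1,\ldots,2i\}|\ \text{ is odd}.$$
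Now we take
$$J=\{8\}\cup\{2i:5\le i\le g\},\qquad J'=\{2\}\cup\{2i:5\le i\le g\}.$$
Both sets have $g-3$ elements, so both spin structures have $h^0=2$. The first is odd exactly on $E_1$ and $E_3$, and the second is odd exactly on $E_2$ and $E_4$. So Lemma \ref{chain-lem} applies.
\end{proof}

\section{Nonvanishing of the vacuum integrand}

\subsection{Genus at least $4$}

\begin{theorem}\label{local-thm}
Consider a nonsupersymmetric background, and let $g\ge4$. For any gauge over any nonempty open subset of $\cT_g$, the loop form $\bmu$ is not the differential of a loop form.
\end{theorem}

\begin{proof}
Otherwise, by Propositions \ref{obstr-prop} and \ref{spec-prop}, we would have $Z(C;e,f)=0$ for all $C\in\cT_g$ and all $e,f\in W^1_{g-1}(C)$. This contradicts Proposition \ref{hyp-prop}.
\end{proof}

\begin{theorem}\label{main-thm}
Consider a nonsupersymmetric background, let $g\ge4$, and fix any gauge over a variety $U$ \'etale over $\cM_g$.

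\noindent
(i) The vacuum integrand $I_g$ has no tame primitive. In particular, it is nonzero on a dense open subset of $U$.

\noindent
(ii) The same holds on $U'$ for $I_g+\Tr\bnu$, where $\bnu$ is any tame loop form of top degree with $\Pi\bnu\Pi=0$.
\end{theorem}

\begin{proof}
It is enough to prove (ii). Suppose that $I_g+\Tr\bnu=d\Tr\bxi$ with $\bxi$ tame. By Lemma \ref{bmu-lem}, the loop form $\bmu+\bnu-d\bxi$ is tame and has zero trace. Proposition \ref{sep-prop} then gives
$$\bmu=\Pi\bmu\Pi=d(\Pi\bxi\Pi).$$
Here $\Pi\bxi\Pi$ is a loop form, obtained by averaging the polynomial $\xi$ over $O(d)\times O(d)$. This contradicts Theorem \ref{local-thm}. Taking $\bxi=0$, we see that the real analytic form $I_g+\Tr\bnu$ is not identically zero.
\end{proof}

\begin{remark}
As in \cite{FKP-bd}, we defined the measure using only even spin structures. For an odd spin structure, the $d$ zero modes of the spacetime fermions produce a factor of the spacetime volume form. A contribution of this kind changes sign under a reflection applied to the left, or to the right, loop momenta. Part (ii) shows that adding tame terms with this symmetry cannot restore the cancellation.
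\end{remark}

\subsection{Cancellation sector by sector}

We say that a collection of numbers $(r'_{\de\eps})$, attached to a curve $C$, {\it cancels on the left} if
$$\sum_\de\vartheta_\de(e)\,r'_{\de\eps}=0\qquad\text{for all }\eps\text{ and all }e\in\Theta.$$
Cancellation on the right is defined similarly.

This is the identity satisfied by a twisted sector of a toroidal orbifold whose left-moving holonomy preserves a supercharge. If the holonomy is abelian, then such a sector depends on $\de$ through the factor $\theta_\de(v_1)\theta_\de(v_2)\theta_\de(v_3)/\theta_\de^3$, with $v_1+v_2+v_3=0$. Riemann's relation gives
$$\sum_\de\theta_\de(2e)\prod_{j=1}^3\theta_\de(v_j)=2^{g-1}\theta_0(e)\Bigl(\prod_{j=1}^3\theta_0(e+v_j)+\prod_{j=1}^3\theta_0(e-v_j)\Bigr),$$
which vanishes on $\Theta$. For a general holonomy in $SU(3)$ the fermion determinant is a section of $\mathcal O(3\Theta)$. Such sections are spanned by the products $\prod_j\theta_0(z+v_j)$, so the same identity holds. In particular, the obstruction \eqref{Z-eq} vanishes for an orbifold that preserves a supercharge, as it should.

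\begin{theorem}\label{sector-thm}
Consider a nonsupersymmetric background, and let $g\ge2$. For $C$ in a dense open subset of $\cT_g$, the collection $(r_{\de\eps}(C))$ is not the sum of a collection that cancels on the left and a collection that cancels on the right.
\end{theorem}

\begin{proof}
Such a decomposition would give $Z(C;e,f)=0$ for all $e,f\in\Theta$. Let us apply Lemma \ref{chain-lem} to a spin structure that is odd only on $E_1$ and a spin structure that is odd only on $E_2$. Both are odd, so the corresponding half-periods $e_\ka$ and $e_\la$ lie on $\Theta$ for every $C$. The real analytic function $Z_{\ka\la}$ on $\cT_g$ is not identically zero, so it is nonzero on a dense open subset.
\end{proof}

\end{document}
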